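\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\D}{\mathrm d}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\title{On the condition number of almost square random matrices\\ with general mean and covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an $N\times(N+\alpha)$ random matrix. Deift, Menon and Trogdon showed that the condition number of $XX^*$ has Tracy--Widom fluctuations when the entries are iid complex Gaussians and $\alpha=\lfloor\sqrt{4cN}\rfloor$. We extend this to real and complex matrices whose entries may be non-Gaussian, correlated, of unequal variances and not centered. The smallest eigenvalue obeys the Tracy--Widom law for $1\ll\alpha\ll N$, given $4+\epsilon$ moments. For bounded or Gaussian noise the condition number does so for $1\ll\alpha\ll N^{3/4}$, and the exponent $3/4$ is optimal. The mean and the covariance enter only through a deterministic scale factor.
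\end{abstract}

\section{Introduction}
Let $X$ be an $N\times n$ matrix with $n=N+\alpha$. Write $\lambda_{\min}$ and $\lambda_{\max}$ for the extreme eigenvalues of $XX^*$, and $\kappa=\lambda_{\max}/\lambda_{\min}$ for its condition number. The main theorem of \cite{DMT} gives the limit law of $\kappa$ for the Laguerre Unitary Ensemble (LUE) in the critical scaling $\alpha=\lfloor\sqrt{4cN}\rfloor$. We prove such a law for the matrices
\begin{equation}\label{model}
X=M+\sum_a\xi_aQ_a
\end{equation}
over $\mathbb F=\mathbb R$ ($\beta=1$) or $\mathbb F=\mathbb C$ ($\beta=2$), where $M$ and the $Q_a$ are deterministic. The constants $c_0,C_0>0$ and $p\in(4,\infty]$ below are fixed. Everything else may depend on $N$.
\begin{itemize}
\item[(A1)] There are at most $C_0N^2$ terms. The $\xi_a\in\mathbb F$ are independent, with $\E\xi_a=0$, $\E|\xi_a|^2=1$ and $\|\xi_a\|_{L^p}\le C_0$. If $\beta=2$, then also $\E\xi_a^2=0$.
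\item[(A2)] Each $Q_a$ has rank one, and the covariance $\mathcal C(B)=\sum_a|\tr Q_a^*B|^2$ satisfies $c_0\|B\|_{\HS}^2\le\mathcal C(B)\le C_0\|B\|_{\HS}^2$ for all $B\in\mathbb C^{N\times n}$.
\end{itemize}
This class contains matrices with independent entries and any variance profile bounded above and below. It also contains matrices with columns $\Sigma_j^{1/2}(\xi_{ij})_i$ for arbitrary $c_0\le\Sigma_j\le C_0$, and matrices that are correlated along both rows and columns. No bound on $\|M\|$ is imposed.

The centering comes from the Dyson equation
\begin{equation}\label{dyson}
\Pi(y)=\begin{pmatrix}-y-\sum_aQ_a\Pi_{22}Q_a^*&M\\ M^*&-y-\sum_aQ_a^*\Pi_{11}Q_a\end{pmatrix}^{-1},\qquad \im y>0,
\end{equation}
which has a unique solution with $\im\Pi>0$ \cite{HRS}. The formula $\tr\Pi_{11}(y)=y\int(x-y^2)^{-1}\D\bar\nu(x)$ defines the \emph{self-consistent measure} $\bar\nu$ on $[0,\infty)$. Let $\Pi^\square$ solve \eqref{dyson} for the square model obtained by deleting the last $\alpha$ columns, and put
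\[
\lambda_-=\min\supp\bar\nu,\qquad \omega=\lim_{\eta\downarrow0}\im\tr\Pi^\square_{11}(\I\eta).
\]
The limit exists by Lemma~\ref{l:center}, and $2\omega/\pi$ is the self-consistent density of singular values of the square model at zero. Our last assumption says that zero lies in the bulk.
\begin{itemize}
\item[(A3)] $\liminf_{N\to\infty}\omega^2/N>0$.
\end{itemize}
This is automatic if $M=0$. It also holds if $\operatorname{rank}M\le(1-\delta)N$, or if $\|M\|_{\HS}^2\le(c_0-\delta)N^2$, for a fixed $\delta>0$ (Remark~\ref{r:check}).

\paragraph{Main results.} Let $F_\beta$ be the Tracy--Widom distribution function \cite{TW}.

\begin{theorem}[Smallest eigenvalue]\label{t:small}
Assume (A1)--(A3), $\alpha\to\infty$ and $\alpha=o(N)$. Then for every $s\in\mathbb R$
\begin{equation}\label{tw}
\lim_{N\to\infty}\PP\left(\frac{\lambda_--\lambda_{\min}}{\lambda_-(2/\alpha)^{2/3}}\le s\right)=F_\beta(s).
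\end{equation}
Moreover $\lambda_-=\frac{\alpha^2}{4\omega^2}(1+O(\alpha/N))$. In particular, $\lambda_-$ may be replaced by $\alpha^2/(4\omega^2)$ when $\alpha=o(N^{3/5})$.
\end{theorem}

\begin{theorem}[Condition number]\label{t:cond}
Assume (A1)--(A3), $\alpha\to\infty$ and $\alpha=o(N^{3/4-3/p})$. If the $\xi_a$ are Gaussian, $\alpha=o(N^{3/4})$ suffices. Put $\Lambda=(\E\|X\|)^2$ and $\kappa_0=\Lambda/\lambda_-$. Then for every $s\in\mathbb R$
\begin{equation}\label{twk}
\lim_{N\to\infty}\PP\left(\frac{\kappa-\kappa_0}{\kappa_0(2/\alpha)^{2/3}}\le s\right)=F_\beta(s).
\end{equation}
In the whole range of Theorem~\ref{t:small}, \eqref{twk} holds with any deterministic $\Lambda$ for which $\alpha^{2/3}(\lambda_{\max}/\Lambda-1)\to0$ in probability.
\end{theorem}

Throughout, $G$ denotes a matrix of iid standard Gaussians over $\mathbb F$. For this noise (A3) can be replaced by a much weaker condition in which $N$ does not appear.

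\begin{theorem}[Gaussian perturbation of a deterministic matrix]\label{t:gauss}
Let $X=M+G$, where the singular values $\sigma_1,\dots,\sigma_N$ of $M$ satisfy $1<\sum_j\sigma_j^{-2}\le\infty$. Define $q>0$ and $T$ by
\[
\sum_j\frac1{\sigma_j^2+q}=1,\qquad T=\sum_j\frac{q^2}{(\sigma_j^2+q)^2}.
\]
If $\alpha\to\infty$ and $\alpha=o(T)$, then \eqref{tw} holds and $\lambda_-=\frac{\alpha^2}{4q}(1+O(\alpha/T))$. If also $\alpha=o(N^{3/4})$, then \eqref{twk} holds.
\end{theorem}

For iid entries $\omega^2=N$. In the case of LUE with $\alpha=\lfloor\sqrt{4cN}\rfloor$ one may take $\kappa_0=4N/c$, and \eqref{twk} becomes Theorem~1.3 of \cite{DMT}. For a sample covariance matrix with population covariance $\Sigma$ one has $\omega^2=\tr\Sigma^{-1}$. For independent centered entries with variances $S_{ij}$ one has $\omega^2=\sum_{i,j\le N}a_ib_j$, where the positive numbers $a_i,b_j$ make $(a_iS_{ij}b_j)_{i,j\le N}$ doubly stochastic.

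\begin{remark}[Sharpness]
Let $X=\Sigma^{1/2}G$ with $\beta=2$ and $\Sigma=\operatorname{diag}(3,1,\dots,1)$. Then $\lambda_{\max}$ has Gaussian fluctuations of relative size $N^{-1/2}$ \cite{BBP}. By Theorem~\ref{t:small}, $\kappa$ is therefore asymptotically Gaussian when $N^{3/4}\ll\alpha\ll N$. So the exponent $3/4$ cannot be increased. The range of Theorem~\ref{t:small} is also maximal. Bounded $\alpha$ gives hard edge laws, and for $\alpha\sim\epsilon N$ one small population eigenvalue makes $\lambda_{\min}$ Gaussian \cite{BaiYao}. We do not claim that the term $3/p$ is needed. It enters only through our bound on $\Var\|X\|$, and in the critical scaling it requires $p>12$.
\end{remark}

\paragraph{History of the problem.} Edelman \cite{Ed} found the limit law of $\kappa$ for square Gaussian matrices. For iid entries, universality of $\lambda_{\min}$ was proved by Tao and Vu \cite{TV} when $\alpha$ is fixed, and by Feldheim and Sodin \cite{FS} and Pillai and Yin \cite{PY} when $\alpha$ is proportional to $N$. Borodin and Forrester \cite{BF} showed that the hard edge laws tend to $F_\beta$ as $\alpha\to\infty$. The critical scaling of LUE was treated in \cite{DMT} by Riemann--Hilbert methods. The closest later work is that of Li, Valk\'o and Xu \cite{LVX}, who use the bidiagonal model to cover all $1\ll\alpha\ll N$ for the Laguerre $\beta$-ensembles. For $\beta=1,2$ this is the case $X=G$ of \eqref{model}.

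The results we know for structured matrices leave out this range of $\alpha$. Hachem, Hardy and Najim \cite{HHN} obtain the law of $\kappa$ for complex correlated Wishart matrices when $\alpha$ is fixed or proportional to $N$. The local law of \cite{AEK} for variance profiles reaches the lower edge for square matrices and for aspect ratios away from one. Che and Lopatto \cite{CL} treat the least singular value of square matrices by a dynamical method, and Ding and Yang \cite{DY} treat the upper edge of general Gram matrices.

\paragraph{The method.} The Gaussian matrix with the mean and covariance of \eqref{model} is in general not exactly solvable, so moment matching alone does not give the theorems. We use the three-step strategy described in \cite{EY}. The local law is proved along characteristics, as in \cite{HL,AH}. The singular values are then coupled to a stationary Dyson Brownian motion, as in \cite{BEYY,LY}, and compared with it by a maximum principle (cf.\ \cite{Bou,LX}). At the extremal index we smooth the interaction, a device that goes back to \cite{BoY}. Here it also removes outliers, so that no separate estimate outside the spectrum is needed. A second feature is that all errors depend on $T$ rather than $N$, and that restarting the process replaces $T$ by $\sqrt T$. This allows $\alpha$ to grow arbitrarily slowly. The comparison step uses the interpolation of \cite{KY} and an iteration of tail probabilities as in \cite{ALY}.

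Section~\ref{s:process} introduces the Laguerre process and its deterministic approximation. Section~\ref{s:gauss} treats Gaussian noise. Section~\ref{s:general} passes to the general model and ends with the proofs of the three theorems. Four technical lemmas are proved in the appendices.

\section{The Laguerre process and the free convolution}\label{s:process}
\subsection{The Laguerre process}
Write $\hat X=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$. Let $X_t$ be a matrix Brownian motion started at $M$, so that $X_t$ has the law of $M+\sqrt t\,G$. The eigenvalues $\mu$ of $\hat X_t$ consist of $\alpha$ zeros and the points $\pm s_j$, where $s_1\le\dots\le s_N$ are the singular values of $X_t$. For $t>0$ the $s_j$ are positive and distinct, and by \cite{Bru,KO}
\begin{equation}\label{sde}
\D s_i=\frac{\D B_i}{\sqrt\beta}+\Big[\frac12\sum_{\mu\ne s_i}\frac1{s_i-\mu}+\frac{\beta-2}{4\beta s_i}\Big]\D t
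\end{equation}
with independent standard Brownian motions $B_i$. For $\eta=\im y>0$ put
\[
g_t(z)=\sum_j\frac1{s_j^2-z},\qquad k_t(y)=yg_t(y^2),\qquad m_t(y)=k_t(y)-\frac\alpha{2y}=\frac12\tr(\hat X_t-y)^{-1}.
\]
By It\^o's formula and symmetrization of the double sum, $g_t$ has drift $\partial_z(zg^2-\alpha g)+(2/\beta-1)\partial_z^2(zg)$. Equivalently,
\begin{gather}
\D m_t=\Big(m_tm_t'+\frac{\alpha^2}{4y^3}+r_t\Big)\D t+\D\mathcal N_t,\label{ito}\\
r_t=\Big(\frac2\beta-1\Big)\sum_j\frac{2ys_j^2}{(s_j^2-y^2)^3},\qquad
\D\mathcal N_t=-\frac1{\sqrt\beta}\sum_j\frac{2ys_j\,\D B_j}{(s_j^2-y^2)^2}.\label{noise}
\end{gather}
Since $m_t$ is the Stieltjes transform of a positive measure, $\eta\im m_t$ increases with $\eta$. Also
\begin{equation}\label{basic}
|m_t'|\le\frac{\im m_t}\eta,\qquad |r_t|\le C\frac{\im m_t}{\eta^2},\qquad \D\langle\mathcal N\rangle_t\le C\frac{\im m_t}{\eta^3}\D t .
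\end{equation}

\subsection{The rectangular free convolution}
Let $\nu$ be a compactly supported measure of mass $N$ on $[0,\infty)$, and let $g_\nu(z)=\int(x-z)^{-1}\D\nu(x)$. We use the following theorem of Dozier and Silverstein \cite{DS}. Let $V_l$ be of size $lN\times ln$ and independent of $G$, and suppose that the eigenvalue counting measure of $V_lV_l^*$, divided by $l$, tends to $\nu$ as $l\to\infty$. Then the corresponding measure for $V_l+\sqrt{t/l}\,G$ tends to a measure $\nu_t$. For $z\notin[0,\infty)$ its Stieltjes transform $\bar g_t$ satisfies
\begin{equation}\label{ds}
b=1-tg_\nu(\zeta),\qquad\text{where $b$ and $\zeta$ are defined by}\quad b=\frac1{1+t\bar g_t(z)},\quad z=\zeta b^2+\alpha tb .
\end{equation}
Thus $z=\Phi_t(\zeta)$, where $\Phi_t(\zeta)=\zeta(1-tg_\nu(\zeta))^2+\alpha t(1-tg_\nu(\zeta))$. Put $\bar k_t(y)=y\bar g_t(y^2)$ and $\bar m_t=\bar k_t-\alpha/(2y)$. Differentiating \eqref{ds} for large $|z|$ and continuing analytically, we get
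\begin{equation}\label{burgers}
\partial_t\bar g=\partial_z(z\bar g^2-\alpha\bar g),\qquad \partial_t\bar m=\bar m\bar m'+\frac{\alpha^2}{4y^3}.
\end{equation}

Call a pair $(\nu,t_*)$ \emph{admissible} if $t_*\int x^{-1}\D\nu>1$. Its parameters $q,\Omega,T,E$ are defined by
\[
t_*g_\nu(-q)=1,\qquad \Omega=\sqrt q/t_*,\qquad T=q^2g_\nu'(-q),\qquad E=\min\supp\nu_{t_*}.
\]
Multiplying singular values by $\Omega$ and time by $\Omega^2$ preserves $T$ and $E\Omega^2$, and produces a pair with $\Omega=1$. We call such a pair \emph{normalized}. It has $q=t_*^2$ and $T\le qg_\nu(-q)=t_*$. The next two lemmas are proved in Appendix~\ref{a:free}. Their constants are absolute, and square roots are principal.

\begin{lemma}\label{l:edge}
For every sufficiently small constant $c_1>0$ the following holds. Let $(\nu,t_*)$ be normalized, with $\alpha\ge1$ and $\epsilon:=\alpha/T\le c_1^2$. Let $t=t_*-\sigma T$ with $0\le\sigma\le c_1$, and put $e_t=(\min\supp\nu_t)^{1/2}$.
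\begin{itemize}
\item[(i)] $e_t^2=\max_{\zeta<0}\Phi_t(\zeta)$, $\;e_t=\frac\alpha2(1+O(\epsilon+\sigma))$, and $\dot e_t=-\bar m_t(e_t)$.
\item[(ii)] If $\im y>0$ and $|y|\le2c_1T$, then the point $\zeta$ attached to $z=y^2$ satisfies $|\zeta+q|\le q/2$, and
\[
|\bar k_t(y)|\le C,\qquad \bar k_t(y)=\I+O(\sigma+\alpha/|y|+|y|/T).
\]
\item[(iii)] If $\im y\ge0$ and $|y-e_t|\le c_1\alpha$, then
\[
\bar k_t(y)-\bar k_t(e_t)=-\vartheta_t\sqrt{(e_t-y)/\alpha}+O(|y-e_t|/\alpha),
\]
where $\vartheta_{t_*}=2+O(\epsilon)$ and $\vartheta_t=\vartheta_{t_*}+O(\sigma)$. The same expansion holds for $\bar m_t$.
\end{itemize}
\end{lemma}
We fix $c_1$ so small that (ii) gives $\im\bar k_t\ge1/2$ for $c_1T\le|y|\le2c_1T$. By (i), every admissible pair with $\alpha\le c_1^2T$ satisfies
\begin{equation}\label{E}
E=\frac{\alpha^2}{4\Omega^2}\big(1+O(\alpha/T)\big).
\end{equation}

\begin{lemma}\label{l:stab}
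Let $(\nu,t)$ be admissible and let $\tilde\nu$ be another measure of mass $N$. Put
\[
\Delta=\sup_{q/2\le x\le2q}x\,|g_\nu(-x)-g_{\tilde\nu}(-x)|.
\]
If $(\alpha+\Delta)/T$ is sufficiently small, then $(\tilde\nu,t)$ is admissible, $\tilde T\asymp T$, and both $\tilde\Omega/\Omega$ and $\tilde E/E$ are $1+O(\Delta/T)$.
\end{lemma}

\section{The smallest eigenvalue under Gaussian noise}\label{s:gauss}
In this section $\nu$ is the eigenvalue counting measure of $MM^*$, and $(\nu,t_*)$ is admissible. We prove the following statement.

\begin{proposition}\label{p:gauss}
Along any sequence with $\alpha\to\infty$ and $\alpha/T\to0$, the variable $(\alpha/2)^{2/3}(1-s_1(t_*)^2/E)$ converges in law to $F_\beta$.
\end{proposition}
Since the sequence is arbitrary, the convergence is uniform in $M$. We may therefore apply it conditionally to random initial data. By scaling we assume that the pair is normalized.

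\subsection{The local law}
\begin{proposition}\label{p:local}
Let $1\le\alpha\le c_1^2T$. With probability at least $1-Ce^{-c(\log T)^3}$,
\[
|m_t(y)-\bar m_t(y)|\le\frac{C(\log T)^4}{\im y}\qquad\text{for all }t\in[t_*-c_1T,t_*],\quad \im y\ge1,\quad |y|\le c_1T .
\]
\end{proposition}
\begin{proof}
We may assume that $T$ is large. Put $L_0=(\log T)^2$. Take a grid of mesh $T^{-10}$ in the set of $(t_1,y)$ with $t_1\in[t_*-c_1T,t_*]$, $\im y\ge1$ and $|y|\le2c_1T$. Keep the points at which $\im y\,\im\bar m_{t_1}(y)\ge L_0^2$. From each of them solve $\dot y_t=-\bar m_t(y_t)$ backwards to time $0$. This is possible because $\eta_t=\im y_t$ increases backwards.

\emph{The characteristics.} By \eqref{burgers}, $\frac{\D}{\D t}\bar m_t(y_t)=\alpha^2/(4y_t^3)$. With $\varphi=\arg y_t$ we have $\im\bar m\ge\alpha\sin\varphi/(2|y_t|)$, and so
\[
\frac{\D}{\D t}(\eta\im\bar m)\le-\frac{\alpha^2}{4|y_t|^2}\sin\varphi\,(\sin\varphi+\sin3\varphi)\le0 .
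\]
Hence $\eta\im\bar m\ge L_0^2$ along the whole curve. Next, $z_t=y_t^2$ and $\gamma_t=\bar g_t(z_t)$ solve $\dot z=\alpha-2z\gamma$ and $\dot\gamma=\gamma^2$. Therefore
\[
z_t=\zeta b_t^2+\alpha tb_t,\qquad \gamma_t=g_\nu(\zeta)/b_t,\qquad b_t=1-tg_\nu(\zeta),
\]
where $\zeta=z_0$ is the point attached to $z_{t_1}$ by \eqref{ds}. Lemma~\ref{l:edge}(ii) gives $|\zeta+q|\le q/2$, so that $g_\nu(\zeta)=1/t_*+O(T/t_*^2)$. In terms of the remaining time $D=t_*-t$ we get $b_t=(D+O(T))/t_*$. Thus $|y_t|\le C(D+T)$, and
\begin{equation}\label{early}
z_t=\frac\zeta qD^2\big(1+O(1/T)\big),\qquad \gamma_t=\frac1D+O\Big(\frac T{D^2}\Big)\qquad\text{for }D\ge T^2 .
\end{equation}
If $t_*>T^2$, we add to our family the two characteristics with $\zeta=-q$ and $\zeta=-3q/2$, run while $D\ge T^2$. They also satisfy \eqref{early}.

\emph{The error along a characteristic.} Let $\Psi_t=\eta_t(m_t-\bar m_t)(y_t)$, so that $\Psi_0=0$. By \eqref{ito},
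\[
\D\Psi=\Psi\Big(m'-\frac{\im\bar m}\eta\Big)\D t+\eta r\,\D t+\eta\,\D\mathcal N .
\]
By \eqref{basic}, the real part of the bracket is at most $|\Psi|/\eta^2$. So the drift of $Y=(1+|\Psi|^2)^{1/2}$ and its quadratic variation are both bounded above by
\begin{equation}\label{Y}
C\big(|\Psi|^2\eta^{-2}\D t+\eta|r|\,\D t+\eta^2\D\langle\mathcal N\rangle\big).
\end{equation}
Stop all the processes as soon as $|\Psi|=L_0$ on some curve of the family.

For $D\le T^2$ we have $|\Psi|^2\le\eta\im\bar m$ and $\im m\le2\im\bar m$. By \eqref{basic}, the quantity \eqref{Y} is then at most $C\eta^{-1}\im\bar m\,\D t=-C\,\D\log\eta_t$. Its integral is $O(\log T)$, since $1\le\eta_t\le CT^2$.

For $D\ge T^2$ we have $\eta_t\asymp|y_t|\asymp D$ and $|s_j\pm y_t|\asymp s_j+D$. On each of the two added curves $g_t(z_t)=1/D+O(T/D^2)$. The difference between these two values is comparable to $D^2\sum_j(s_j+D)^{-4}$. Hence $\sum_j(s_j+D)^{-4}\le CT/D^4$. By \eqref{noise}, \eqref{Y} is then at most $CTD^{-2}\D t$ on every curve, and its integral is $O(1)$.

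The exponential martingale inequality shows that a given curve reaches $|\Psi|=L_0$ by the stopping time with probability at most $e^{-cL_0^2/\log T}$. There are at most $T^C$ curves. So, with the stated probability, $|\Psi|<L_0$ on all of them.

\emph{All points.} Suppose that $\eta\ge1$, $|y|\le\frac32c_1T$ and $\eta\im\bar m_t(y)\ge2L_0^2$. Near $(t,y)$ the function $\bar m$ is $O(T)$ and its derivatives are $O(T^2)$. Hence one of our curves passes within $T^{-8}$ of $y$ at time $t$, and \eqref{basic} gives $|m_t-\bar m_t|(y)\le2L_0/\eta$.

For any other $y$ in the statement, move vertically up to the height $\eta_1\le c_1T$ at which $\eta\im\bar m_t=2L_0^2$. Below this height, monotonicity gives $\eta\im m_t\le3L_0^2$, and so $|m_t'-\bar m_t'|\le5L_0^2/\eta^2$. Integrating down from $\eta_1$ completes the proof.
\end{proof}

\subsection{The coupling: the case $T\le\alpha^{10}$}\label{s:couple}
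\emph{Edge coordinates.} Define $\ell_0$ by $2\vartheta_{t_*}\ell_0^{3/2}=\alpha^{1/2}$. Then $\ell_0\sim(\alpha/16)^{1/3}$ and $2\ell_0/e_{t_*}\sim(2/\alpha)^{2/3}$. Put
\[
t=t_*+2\ell_0^2\tau,\qquad x_j(\tau)=\frac{s_j-e_t}{\ell_0},\qquad \hat\mu=\frac{\mu-e_t}{\ell_0},\qquad S(z)=2\ell_0\big(m_t(e_t+\ell_0z)-\bar m_t(e_t)\big).
\]
We must show that $-x_1(0)$ converges in law to $F_\beta$. We work on $\tau_0\le\tau\le0$, where $\tau_0=-C_1\alpha^{1/3}$ and the constant $C_1$ is chosen below. On this interval $t_*-t=O(\alpha)=o(T)$, and $\varrho:=\vartheta_t/\vartheta_{t_*}=1+o(|\tau|\alpha^{-1/3})$. Set
\[
\ell=\alpha^{1/100},\qquad L=\ell^{1/10},\qquad K=\lfloor\ell^{3/2}\rfloor,\qquad J=\lfloor\ell^6\rfloor .
\]
Since $T\le\alpha^{10}$, the number $L$ exceeds any fixed power of $\log T$. On the event of Proposition~\ref{p:local} we have
\begin{align}
S(z)&=-\varrho\sqrt{-z}+O(L/\ell),&&\im z\ge\ell,\quad|z|\le\ell^5,\label{S}\\
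\#\{j:x_j\le x\}&=\tfrac{2\varrho}{3\pi}x^{3/2}+O(L),&&0\le x\le\ell^5.\label{count}
\end{align}
The first line follows from Lemma~\ref{l:edge}(iii). For the second we use Pleijel's formula. A positive measure with Stieltjes transform $2m$ gives $[-s,s]$ the mass $\frac2\pi\im\int m\,\D y+O(|m(s+\I)|+|m(-s+\I)|)$, where the path runs from $-s+\I$ to $s+\I$ in the upper half plane. Take $s=e_t+\ell_0x$, and let the path go up to height $\alpha$, across, and down. The masses for $m_t$ and $\bar m_t$ then differ by $O((\log T)^5)$, and the latter mass is computed from Lemma~\ref{l:edge}(iii).

In particular $x_j\asymp j^{2/3}$ for $K\le j\le J$. By \eqref{S} we also have
\begin{equation}\label{tail}
\sum_{|\hat\mu|\ge c\ell^4}\ell^2|\hat\mu|^{-3}\le C\ell^{-6}\im S(\I\ell^4)\le C\ell^{-4}.
\end{equation}
By \eqref{sde} and Lemma~\ref{l:edge}(i), $\D x_i=\sqrt{2/\beta}\,\D W_i+\mathfrak d_i\,\D\tau$, where the $W_i$ are independent standard Brownian motions and
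\begin{equation}\label{drift}
\mathfrak d_i=\sum_{\hat\mu\ne x_i}\frac1{x_i-\hat\mu}+\frac{(\beta-2)\ell_0}{2\beta s_i}+2\ell_0\bar m_t(e_t).
\end{equation}
We split the interaction as
\[
\frac1x=\chi(x)+\frac x{x^2+\ell^2},\qquad \chi(x)=\frac{\ell^2}{x(x^2+\ell^2)}.
\]
The function $\chi$ decreases on each half-line. The smooth parts, together with the last term of \eqref{drift}, add up to $-\re S(x_i+\I\ell)$. Put $f(x)=\re\sqrt{-x-\I\ell}$. If $i\le K$, $\tau\ge-\ell^5$ and $x_i\ge-C\ell^4$, then \eqref{S} and \eqref{tail} give
\begin{equation}\label{drift2}
\mathfrak d_i=\sum_{j\le J,\ j\ne i}\chi(x_i-x_j)+f(x_i)+O(L/\ell).
\end{equation}

\emph{The reference process.} Note that $J\le\alpha\le T\le N$. Using the same $W_i$, let $\tilde x_1<\dots<\tilde x_\alpha$ be the strong solution \cite[Section 4.3]{AGZ} of
\[
\D\tilde x_i=\sqrt{2/\beta}\,\D W_i+\tilde{\mathfrak d}_i\,\D\tau,\qquad
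\tilde{\mathfrak d}_i=\sum_{j\ne i}\frac1{\tilde x_i-\tilde x_j}+\alpha^{1/3}-\frac{\tilde x_i}{2\alpha^{1/3}},
\]
started independently in equilibrium at time $\tau_0$. The points $\alpha^{-2/3}\tilde x_i-2$ are distributed as the eigenvalues of a stationary GOE or GUE process of size $\alpha$. In particular, $-\tilde x_1(0)$ converges in law to $F_\beta$ \cite{TW}. The local semicircle law and the rigidity theorem \cite[Theorems 2.1 and 2.2]{EYY} give, outside an event of probability smaller than any power of $\alpha$,
\[
\sum_j\frac1{\tilde x_j-z}-\alpha^{1/3}=-\sqrt{-z}+O(L/\ell),\qquad \tilde x_j=(3\pi j/2)^{2/3}+O(Lj^{-1/3})
\]
for $z$ as in \eqref{S} and $j\le J$. These bounds hold for all $\tau$ at once, by a union bound over a fine grid and the continuity of the matrix process. So $|\tilde x_i|\le C\ell$ for $i\le K$, and the analogue of \eqref{drift2} holds for $\tilde{\mathfrak d}_i$ at all times. With \eqref{count} we also get
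\begin{equation}\label{bdry}
|x_j-\tilde x_j|\le CL\ell^{-1/2}\le\ell^{-1/4}\qquad(K\le j\le J,\ \tau\ge-\ell^5).
\end{equation}
The rest of the argument is deterministic. The differences $x_i-\tilde x_i$ are $C^1$ in $\tau$. A maximum of such functions is locally Lipschitz, and its derivative is almost everywhere that of a maximizer. Since both systems are ordered,
\begin{equation}\label{maxp}
\tilde x_i-x_i\ge\tilde x_j-x_j\quad\Longrightarrow\quad\chi(\tilde x_i-\tilde x_j)\le\chi(x_i-x_j),
\end{equation}
and the same is true with $x$ and $\tilde x$ exchanged.

\emph{Removal of outliers.} Let $u=\max_{i\le K}(\tilde x_i-x_i)$. Suppose that $u\ge C_2\ell^4$, with $C_2$ large, and let $i$ be a maximizer. Then $x_i\le-u/2$, and the hypothesis of \eqref{maxp} holds for all $j\le J$. In \eqref{drift} we keep the $\alpha$ zeros as they are and split only the terms $\pm s_j$. The values of $\chi$ that come from the points $-s_j$ are positive, so
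\[
\mathfrak d_i\ge\sum_{j\ne i}\chi(x_i-x_j)+\ell_0\Big(\frac{\alpha-1/2}{s_i}-\frac\alpha{e_t}\Big)+2\ell_0\big(\bar k_t(e_t)-\re k_t(s_i+\I\ell\ell_0)\big).
\]
The middle term is nonnegative, because $s_i\le e_t-1$ and $e_t\le\alpha$. In the last term we replace $k_t$ by $\bar k_t$, at a cost $O(L/\ell)$. For $0\le s<e_t$ we have
\[
\re\bar k_t(s+\I\eta)\le\bar k_t(s)\le\bar k_t(e_t)-c\sqrt{(e_t-s)/\alpha}.
\]
The first inequality follows from $2\bar k_t(y)=\int[(\sqrt x-y)^{-1}-(\sqrt x+y)^{-1}]\,\D\nu_t(x)$ and the monotonicity of $\chi$. The second follows from Lemma~\ref{l:edge}(iii), since $\bar k_t$ increases on $[0,e_t]$. Thus the last term is at least $c\sqrt{|x_i|}$.

The terms with $j>J$ are bounded by \eqref{tail}, and $f(\tilde x_i)=O(\sqrt\ell)$. Hence \eqref{maxp} gives $\dot u\le-c\sqrt u$, with $c$ independent of $C_1$. Initially $u\le C\alpha^{2/3}$, because $s_i\ge0$. If $C_1$ is large, it follows that $u\le C_2\ell^4$ on $[\tau_0/2,0]$. So $x_1\ge-C\ell^4$ there, and \eqref{drift2} holds for all $i\le K$ and $\tau\ge-\ell^5$.

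\emph{Contraction.} Now let $u=\max_{i\le K}|x_i-\tilde x_i|$ and $\tau\ge-\ell^5$. Suppose that $u\ge\ell^{-1/4}$. By \eqref{bdry}, a maximizer $i$ is also a maximizer among all $j\le J$. The function $f$ is decreasing, and $f'\le-c\ell^{-1/2}$ on $[\tilde x_i-\ell,\tilde x_i+\ell]$. By \eqref{drift2} and \eqref{maxp},
\[
\dot u\le-c\ell^{-1/2}\min(u,\ell)+CL/\ell\le-c'\ell^{-3/4}.
\]
Since $u(-\ell^5)\le C\ell^4$, we conclude that $|x_1(0)-\tilde x_1(0)|\le\ell^{-1/4}$. This proves Proposition~\ref{p:gauss} when $T\le\alpha^{10}$.

\subsection{Restarting the process: the case $T>\alpha^{10}$}
Run the process up to time $t_1=t_*-D$, where $D=2\sqrt T$. By Proposition~\ref{p:local} and Lemma~\ref{l:edge}(ii), with probability at least $1-1/T$ we have $k_{t_1}(y)=\I+O(T^{-1/3})$ for $|y-\I D|\le D/2$. That is,
\[
g_{t_1}(z)=(-z)^{-1/2}\big(1+O(T^{-1/3})\big)\qquad\text{for }|z+D^2|\le D^2/2 .
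\]
Consider the pair formed by the spectrum of $X_{t_1}X_{t_1}^*$ and the remaining time $D$. By the last display and Cauchy's estimate it is admissible, with
\[
\tilde q=D^2\big(1+O(T^{-1/3})\big),\qquad\tilde\Omega=1+O(T^{-1/3}),\qquad \tilde T=\sqrt T\big(1+O(T^{-1/3})\big).
\]
By the Markov property we may normalize again and repeat, until the parameter $T$ falls into $[\alpha^5/2,\alpha^{10}]$. The failure probabilities add up to $O(\alpha^{-10})$, and the relative changes of $\Omega$ add up to $O(\alpha^{-10/3})$. By \eqref{E}, the values of $E$ for the first and the last pair, in the original units, have ratio $1+O(\alpha^{-3})$. Now apply Section~\ref{s:couple} conditionally to the last pair. This completes the proof of Proposition~\ref{p:gauss}.\qed

\section{The general model and its condition number}\label{s:general}
We assume (A1)--(A3), $\alpha\to\infty$ and $\alpha=o(N)$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability smaller than any power of $N$, uniformly in the parameters involved.

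\subsection{The self-consistent edge}
Let $G_a$ be independent complex Gaussian matrices of size $l\times l$. By asymptotic freeness \cite{AGZ,HRS}, $\bar\nu$ is the limit as $l\to\infty$ of $1/l$ times the counting measure of the squared singular values of $M\otimes I_l+l^{-1/2}\sum_aQ_a\otimes G_a$. It depends only on $M$ and $\mathcal C$, and it makes sense for any nonnegative covariance. For $0<t\le c_0$ let $\nu^{(t)}$ be the self-consistent measure for the mean $M$ and the covariance $\mathcal C-t\|\cdot\|_{\HS}^2$. By the theorem of Dozier and Silverstein, $\bar\nu=(\nu^{(t)})_t$.

\begin{lemma}\label{l:center}
The limit $\omega$ exists, and $\omega^2\asymp N$. If $t\le c_0$ and $\alpha=o(Nt^2)$, then $(\nu^{(t)},t)$ is admissible, with
\[
\Omega=\omega\big(1+O(\alpha/(Nt^2))\big),\qquad T\ge cNt^2,\qquad E=\lambda_-.
\]
\end{lemma}
\begin{proof}
Let $\nu^\square$ be the analogue of $\nu^{(t)}$ for the square model, and let $g$ be its Stieltjes transform. Use \eqref{ds} with $\alpha=0$, $z=-\eta^2$ and $\zeta=-x$. It gives
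\[
\eta=\sqrt x\,(1-tg(-x)),\qquad \im\tr\Pi^\square_{11}(\I\eta)=(\sqrt x-\eta)/t .
\]
As $\eta\downarrow0$, the point $x$ decreases to $q=\inf\{x>0:tg(-x)<1\}$. So $\omega$ exists and equals $\sqrt q/t$. By (A3), $q>0$. Hence $(\nu^\square,t)$ is admissible, with $\Omega=\omega$.

For $t=c_0$, the inequality $1=tg(-q)\le tN/q$ gives $\omega^2\le N/c_0$. By Cauchy--Schwarz, $T\ge(qg(-q))^2/N=\omega^4t^2/N$. Deleting $l\alpha$ columns of the tensor model is a perturbation of rank at most $l\alpha$. So the distribution functions of $\nu^\square$ and $\nu^{(t)}$ differ by at most $\alpha$, and Lemma~\ref{l:stab} applies with $\Delta\le\alpha$.
\end{proof}

\begin{remark}\label{r:check}
We verify the examples of the introduction, without assuming (A3). For the square model write $\Pi^\square_{11}(\I\eta)=\I U$, $\Pi^\square_{22}(\I\eta)=\I W$ and $u=\tr U=\tr W$. By (A2), both $\sum Q_aWQ_a^*$ and $\sum Q_a^*UQ_a$ lie between $c_0u$ and $C_0u$. The Schur complement formula gives $U^{-1}\le\eta+C_0u+MM^*/(c_0u)$. Inverting and taking the trace, we get
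\[
c_0\tr\big(MM^*+c_0u(\eta+C_0u)\big)^{-1}\le1 .
\]
Hence $c_0C_0\omega^2\ge\delta'N$ whenever $c_0\tr(MM^*+\delta'N)^{-1}\ge1$. This covers the rank condition and, by Jensen's inequality, the Hilbert--Schmidt condition. If $M=0$, the limit points of $(U,W)$ as $\eta\downarrow0$ solve $U^{-1}=\sum Q_aWQ_a^*$ and $W^{-1}=\sum Q_a^*UQ_a$, and $\omega^2=\tr U\tr W$. The stated formulas for $\omega$ follow.
\end{remark}

\subsection{Matrices with a Gaussian component}\label{s:hybrid}
We first truncate, in the manner of \cite{EKYY}. We may take $p<\infty$ here. Choose $\gamma>0$ with $p(1/2-\gamma)>2$, and put $K_0=N^{1/2-\gamma}$. Let $\mathcal B_a$ be the union of $\{|\xi_a|>K_0\}$ and an independent event of probability $K_0^{-p}$. Then $\E[|\xi_a|^2\mid\mathcal B_a]\le CK_0^2$. Regard $\xi_a$ as a vector in $\mathbb R^\beta$. On $\mathcal B_a$, replace it by its conditional mean plus the square root of its conditional covariance applied to a vector of independent signs. This preserves the first two moments and keeps the fourth bounded. It changes $X$ with probability $O(N^2K_0^{-p})=o(1)$. In proving Theorem~\ref{t:small} we may therefore assume that
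\[
|\xi_a|\le CK_0,\qquad \E|\xi_a|^4\le C .
\]

For $0\le\theta\le1/2$ put
\[
\xi_a^\theta=(1-\theta)^{-1}\mathsf b_a\xi_a+\sqrt\theta\,\mathsf g_a .
\]
Here the $\mathsf b_a$ are Bernoulli variables of mean $(1-\theta)^3$, the $\mathsf g_a$ are standard Gaussians over $\mathbb F$, and all are independent. The moments of $\xi_a^\theta$ of order at most three do not depend on $\theta$. Those of order four change by $O(\theta)$, and $\E|\xi_a^\theta|^5\le CK_0$. Let $X^\theta$ be the matrix \eqref{model} with these coefficients. By (A2) we have, in law,
\[
X^\theta=V^\theta+\sqrt t\,G,\qquad t=c_0\theta,\qquad V^\theta=M+\sum_a(1-\theta)^{-1}\mathsf b_a\xi_aQ_a+\sqrt\theta\,G',
\]
where $G'$ is Gaussian with covariance $\mathcal C-c_0\|\cdot\|^2_{\HS}$ and all the pieces are independent. Thus $V^\theta$ has the mean and covariance that define $\nu^{(t)}$.

A \emph{hybrid} is a matrix \eqref{model} with independent coefficients, in which the law of the $a$-th coefficient is a mixture of the laws of the $\xi_a^\theta$, $0\le\theta\le1/2$. For a matrix $X$ we write $H=N^{-1/2}\hat X$, $R(y)=(H-y)^{-1}$ and $R_{ff'}=f^*Rf'$. We also write $Q_a=w_au_av_a^*$, with unit vectors $u_a,v_a$ and $0\le w_a\le C$. We regard $u_a$ and $v_a$ as lying in the two blocks of $\mathbb C^{N+n}$. The symbol $\partial_a$ denotes a derivative in the real or imaginary part of the $a$-th coefficient. The next two lemmas are proved in Appendix~\ref{a:res}.

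\begin{lemma}\label{l:global}
Let $\alpha=o(N\theta^2)$. Let $\Delta$ be as in Lemma~\ref{l:stab}, for the pair $(\nu^{(t)},t)$ and the eigenvalue counting measure $\tilde\nu$ of $V^\theta(V^\theta)^*$. Then $\E\Delta\le C\theta^{-4}$. If $\theta=1/2$, then also $\Delta\le N^{1-\gamma/2}$ w.o.p.
\end{lemma}

\begin{lemma}\label{l:iso}
Fix $\delta>0$. Let $y=x_0+\I\eta$ with $x_0\asymp\alpha/N$ and $\eta>0$. For every hybrid and all deterministic unit vectors $f,f'$, w.o.p.
\[
|R_{ff'}(y)|\le C\max\big(1,N^{\delta-1}/\eta\big).
\]
\end{lemma}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{t:small}]
The formula for $\lambda_-$ follows from \eqref{E} and Lemma~\ref{l:center} with $t=c_0$. Now take $\theta=(\alpha/N)^{1/40}$. Then $\theta\to0$, $\theta\ge N^{-1/40}$ and $\alpha=o(N\theta^2)$. With probability tending to one, $\Delta\le\theta^{-5}$. By Lemmas~\ref{l:stab} and \ref{l:center}, the pair $(\tilde\nu,t)$ then has $\tilde T\ge cN\theta^2\gg\alpha$ and
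\[
\tilde E/\lambda_-=1+O(\theta^{-7}/N)=1+o(\alpha^{-2/3}).
\]
Proposition~\ref{p:gauss}, applied conditionally on $V^\theta$, gives \eqref{tw} for $X^\theta$.

It remains to compare $X^\theta$ with $X=X^0$. Define $x_0>0$ by $Nx_0^2=\lambda_-(1-s(2/\alpha)^{2/3})$, and put $\eta=\alpha^{1/4}/N$ and $y_0=x_0+\I\eta$. Note that $x_0\asymp\alpha/N$ and $\eta/x_0=o(\alpha^{-2/3})$. Fix a smooth nonincreasing function $\varphi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Put $\phi(x)=\varphi((x-x_0)/\eta)$ and $Z=\tr\phi(H)-n$. Then
\begin{equation}\label{sandwich}
\mathbf 1\{\lambda_{\min}\ge N(x_0+\eta)^2\}\le\varphi(Z)\le\mathbf 1\{\lambda_{\min}>Nx_0^2\}.
\end{equation}
Let $\delta=\min(\gamma/10,10^{-3})$ and $\Gamma=\max(1,N^\delta\alpha^{-1/4})$. For any hybrid, w.o.p., $|R_{ff'}(y_0)|\le C\Gamma$ for $f,f'\in\{u_a,v_a\}$. Since $N^{-\gamma}\Gamma\to0$, the resolvent identity shows that this bound persists when the $a$-th coefficient is given any value of size $O(K_0)$. For $|y-y_0|\le C\eta$ we have $\|R(y)(H-y_0)\|\le C\eta/|\im y|$, while $\|R(y_0)f\|^2=\im R_{ff}(y_0)/\eta$. Another use of the resolvent identity gives
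\[
|R_{ff'}(y)|\le C\Gamma\eta/|\im y| .
\]
Now $\partial_aZ=\tr\phi'(H)\partial_aH$. We express $\phi'(H)$ by the Helffer--Sj\"ostrand formula. The almost analytic extension of $\phi'$ can be supported in $|y-y_0|\le C\eta$, with $\bar\partial$-derivative $O(\eta^{-7}|\im y|^5)$. Each further derivative $\partial_a$ brings a factor $N^{-1/2}$ and one more entry $R_{ff'}(y)$. Hence, w.o.p.,
\[
|\partial_a^j\varphi(Z)|\le C(\Gamma/\sqrt N)^j,\qquad 1\le j\le5,
\]
for all such values of the coefficient. These derivatives are always at most $N^C$.

Replace the $\xi_a$ by the $\xi_a^\theta$ one at a time, and expand to fourth order about the value $0$. The terms of order at most three cancel in expectation. The total change in $\E\varphi(Z)$ is therefore
\[
O\big(\theta\Gamma^4+N^{-\gamma}\Gamma^5\big).
\]
If $\alpha\ge N^{4\delta}$, then $\Gamma=1$. Otherwise $\Gamma\le N^\delta$ and $\theta\le N^{-1/50}$. In both cases the error tends to zero. By \eqref{sandwich} and the continuity of $F_\beta$, \eqref{tw} holds for $X$.
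\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cond}]
We have $\kappa/\kappa_0=(\lambda_{\max}/\Lambda)(\lambda_-/\lambda_{\min})$. So the last assertion follows from Theorem~\ref{t:small} and Slutsky's lemma. It remains to check its hypothesis for $\Lambda=(\E\|X\|)^2$. We use the original, untruncated coefficients.

Let $f,f'$ be top singular vectors of $X$. Replacing $\xi_a$ by an independent copy $\xi_a'$ lowers $\|X\|$ by at most $|\xi_a-\xi_a'|\,|f^*Q_af'|$. The Efron--Stein inequality and (A2) give
\[
\Var\|X\|\le\E\sum_a(1+|\xi_a|^2)|f^*Q_af'|^2\le C_0\,\E\max_a(1+|\xi_a|^2)\le CN^{4/p}.
\]
For Gaussian coefficients the Poincar\'e inequality gives $\Var\|X\|\le C_0$. On the other hand, $\E\|X\|^2\ge N^{-1}\E\|X\|_{\HS}^2\ge c_0N$. Thus $\lambda_{\max}/\Lambda-1$ is of order at most $N^{2/p-1/2}$ in probability, or $N^{-1/2}$ in the Gaussian case. This is $o(\alpha^{-2/3})$ in the stated ranges.
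\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gauss}]
Apply Proposition~\ref{p:gauss} and \eqref{E} with $t_*=1$, for which $\Omega^2=q$ and $E=\lambda_-$. The claim about $\kappa$ follows as in the previous proof, whose bounds on $\|X\|$ did not use (A3).
\end{proof}

\appendix
\section{Estimates for the free convolution}\label{a:free}
\subsection{Proof of Lemma~\ref{l:edge}}
Write $\zeta=-q(1+w)$ and $\rho=t/t_*=1-\sigma T/t_*$. For $|w|\le1/2$ we have $1-t_*g_\nu(\zeta)=Th(w)/t_*$, where
\[
h(w)=\frac1T\int\frac{q^2}{(x+q)^2}\,\frac{w\,\D\nu(x)}{1+wq/(x+q)}=w+O(w^2).
\]
Define $v$ by $b=1-tg_\nu(\zeta)=\alpha v/t_*$. Then
\[
\epsilon v=\sigma+\rho h(w),\qquad \Phi_t(\zeta)=\alpha^2\phi(v),\qquad \phi(v)=\rho v-(1+w)v^2 .
\]
Let $\sigma$ and $\epsilon v$ range over a small complex disc of absolute radius. The first equation determines $w=O(|\sigma|+\epsilon|v|)$ as an analytic function of $(\epsilon v,\sigma)$. Hence $\phi'(0)=\rho$ and $\phi''=-2+O(|\sigma|+\epsilon|v|)$. So $\phi$ has a single critical point $v_c$, and
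\[
v_c=\tfrac12+O(\epsilon+|\sigma|),\qquad \phi(v_c)=\tfrac14+O(\epsilon+|\sigma|).
\]
We can write $\phi(v_c)-\phi(v)=\psi^2$, where $\psi=(v-v_c)(1+O(\epsilon+|\sigma|+\epsilon|v|))$ is analytic. By Rouch\'e's theorem this relation has an inverse for $|\psi|\le c/\epsilon$. It is analytic in $(\psi,\sigma)$, and
\begin{equation}\label{v}
v=v_c+\psi\big(1+O(\epsilon+|\sigma|+\epsilon|\psi|)\big).
\end{equation}

Now let $\sigma$ be real. Put $e^2=\alpha^2\phi(v_c)$ and $\psi=\sqrt{e^2-z}/\alpha$. Since $\re\psi\ge0$, we have $|v|\asymp1+|\psi|$. We claim that
\begin{equation}\label{gloc}
\bar g_t(z)=\frac1{\rho\alpha v}-\frac1t\qquad\text{for }|z|\le(2c_1T)^2 .
\end{equation}
On the set $\{\zeta<0:b>0\}$ we have $\Phi_t=b(\alpha t-|\zeta|b)$, and both $b$ and $|\zeta|b$ increase with $|\zeta|$. So $\Phi_t$ takes each negative value only once on this set. For $z<0$, the point $\zeta$ of \eqref{ds} and the point given by \eqref{v} both lie in this set, and hence they coincide. This proves \eqref{gloc} for $z<0$, and analytic continuation gives the rest.

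The right side of \eqref{gloc} is real and analytic on $[0,e^2)$, and it is not real just to the right of $e^2$. So $e_t=e$. On the negative axis, $\Phi_t>0$ only where $0<|\zeta|b<\alpha t$, and there $0<v<2$. So $e^2$ is the maximum of $\Phi_t$. At the maximizer $\partial_\zeta\Phi_t=0$, and therefore $\frac{\D}{\D t}e_t^2=\partial_t\Phi_t=\alpha-2e_t^2\bar g_t(e_t^2)$. This proves (i).

Part (ii) follows from $|w|\le1/2$, \eqref{v} and \eqref{gloc}, because $\sqrt{-y^2}=-\I y$ and $t\ge T/2$.

For (iii), note that $y/\alpha=(\phi(v_c)-\psi^2)^{1/2}$ near the edge. By \eqref{gloc}, $\bar k_t$ is a bounded analytic function of $(\psi,\sigma)$ near $(0,0)$. Its $\psi$-derivative at $\psi=0$ is $-2+O(\epsilon+|\sigma|)$. Moreover,
\[
\psi=\sqrt{2e_t/\alpha}\,\sqrt{(e_t-y)/\alpha}\,\big(1+O(|y-e_t|/\alpha)\big).
\]
This gives the expansion, with $\vartheta_t$ analytic and bounded in $\sigma$, and hence Lipschitz. The term $\alpha/(2y)$ contributes only to the error.\qed

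\subsection{Proof of Lemma~\ref{l:stab}}
On $[q/2,2q]$ we have $g_\nu'(-x)\asymp T/q^2$. For $0\le b\le2\alpha t/q$, the equation $tg_\nu(-x)=1-b$ therefore has a solution $x(b)=q(1+O(\alpha/T))$. The same equation for $\tilde\nu$ has a solution $\tilde x(b)=x(b)+O(q\Delta/T)$. Taking $b=0$ gives admissibility and the bound on $\tilde\Omega$.

The quantity $q(g_\nu(-q)-g_\nu(-2q))$ is comparable to $T$. With $\tilde\nu$ in place of $\nu$ it is comparable to $\tilde T$, and it changes by at most $2\Delta$. So $\tilde T\asymp T$.

Finally, Lemma~\ref{l:edge}(i) says that $E=\max_b(\alpha tb-x(b)b^2)$, and likewise for $\tilde E$. In both cases the function is positive only for $0<b<2\alpha t/q$. Thus $|\tilde E-E|\le C(\Delta/T)\alpha^2t^2/q\le CE\Delta/T$.\qed

\section{Estimates for the resolvent}\label{a:res}
By (A2), for every matrix $B$ and every vector $f$ on $\mathbb C^{N+n}$,
\begin{equation}\label{bessel}
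\sum_aw_a^2\big(|B_{u_av_a}|^2+|B_{v_au_a}|^2\big)\le C\|B\|_{\HS}^2,\qquad
\sum_aw_a^2\big(|f^*u_a|^2+|f^*v_a|^2\big)\le CN\|f\|^2 .
\end{equation}
We call $B_{u_av_a}$ and $B_{v_au_a}$ the \emph{mixed entries} of $B$. To compare two families of coefficients, we interpolate the law of each coefficient linearly, with a common parameter $s\in[0,1]$. The $s$-derivative of an expectation is then a sum over $a$. The $a$-th term is the change caused by drawing the $a$-th coefficient from one end law instead of the other.

\subsection{Proof of Lemma~\ref{l:global}}
Here $R$ is the resolvent for $V^\theta$, and $\eta=\im y\le C$. We always have $|\partial_a^j\tr R|\le CN^{-j/2}\eta^{-j-1}$.

\emph{Variance.} The derivative $\partial_a\tr R$ is $w_aN^{-1/2}$ times a combination of the mixed entries of $R^2$. By \eqref{bessel}, $\sum_a|\partial_a\tr R|^2\le C\eta^{-4}$. Apply the Efron--Stein inequality to the coefficients, using a first order Taylor expansion, and the Poincar\'e inequality to $G'$. This gives $\Var\tr R\le C\eta^{-6}$.

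\emph{Passing to Gaussian coefficients.} Interpolate to Gaussians over $\mathbb F$ with the same variance. The terms of order one and two cancel. The fourth order remainders add up to $O(\eta^{-5})$, and so does the cost of evaluating all third derivatives at the interpolating matrix itself. Each term of $\partial_a^3\tr R$ is $w_a^3N^{-3/2}$ times a product of two entries of $R$ and one of $R^2$. The vectors $u_a$ and $v_a$ each occur three times in it, so one of the entries is mixed. By Cauchy--Schwarz and \eqref{bessel}, $\sum_a|\partial_a^3\tr R|\le C\eta^{-4}$. Thus $\E\tr R$ changes by $O(\eta^{-5})$.

\emph{Passing to complex Gaussians.} If $\beta=1$, the noise is now a real Gaussian matrix $Y$ with covariance $\mathcal C-t\|\cdot\|_{\HS}^2$. Let $Y'$ be an independent copy, and consider $\sqrt{1-s}\,Y+\I\sqrt s\,Y'$ for $0\le s\le1/2$. By Gaussian integration by parts, the $s$-derivative of $\E\tr R$ is
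\[
-\frac2N\,\E\sum_aw_a^2\big[(R^2)_{u_av_a}R_{u_av_a}+(R^2)_{v_au_a}R_{v_au_a}\big]
\]
minus $t$ times the same expression for the matrix units. By \eqref{bessel} this is $O(\eta^{-3})$.

\emph{Passing to the free model.} Theorem~2.8 of \cite{BBvH} states the following. For a self-adjoint Gaussian matrix $H$ with arbitrary mean, $\E(H-y)^{-1}$ differs in norm from its free counterpart by at most $\|\operatorname{Cov}H\|\,\|\E(H-\E H)^2\|\,\eta^{-5}$. Here $\operatorname{Cov}H$ is the covariance matrix of the entries. In our case the bound is $CN^{-1}\eta^{-5}$. The free counterpart is the rescaled solution $\Pi^{(t)}$ of the Dyson equation that defines $\nu^{(t)}$.

Altogether $\E|\tr R-\tr\Pi^{(t)}|\le C\eta^{-5}$. For $x=N\eta^2$ we have
\[
x\,|g_{\tilde\nu}(-x)-g_{\nu^{(t)}}(-x)|=\tfrac\eta2\,|\tr R(\I\eta)-\tr\Pi^{(t)}(\I\eta)|,
\]
and $x\in[q/2,2q]$ implies $\eta\asymp\theta$. Cauchy's formula on a contour at height comparable to $\theta$ bounds the supremum, and we get $\E\Delta\le C\theta^{-4}$.

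If $\theta=1/2$, each coefficient changes $\tr R$ by at most $CN^{-\gamma}$. By the bounded differences inequality, and Gaussian concentration for $G'$, a deviation of size $cN^{1-\gamma/2}$ has probability at most $Ce^{-c'N^\gamma}$. A union bound over a grid of values of $\eta$ completes the proof.\qed

\subsection{Proof of Lemma~\ref{l:iso}}
We have $|\partial_\eta R_{ff}|\le|R_{ff}|/\eta$, so $\eta|R_{ff}|$ increases with $\eta$. By polarization it is enough to treat $\eta\ge N^{\delta-1}$. For $\eta\ge c$ the claim is trivial.

\emph{The matrix $X^{1/2}$.} Condition on $V=V^{1/2}$. By Lemmas~\ref{l:stab}, \ref{l:center} and \ref{l:global}, w.o.p.\ the pair $(\tilde\nu,t)$ has $\tilde q\asymp\tilde T\asymp N$. Since $G$ is invariant, we may assume that $V$ is diagonal, with entries $\sqrt N\sigma_i\ge0$. We rescale Proposition~\ref{p:local} and Lemma~\ref{l:edge}(ii) to the units of $H$. They show that, w.o.p., the two diagonal blocks of $R$ have traces
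\[
\bar k+O((\log N)^4/\eta)\qquad\text{and}\qquad\bar k-\alpha/y+O((\log N)^4/\eta),
\]
where $|\bar k|\le CN$. Put $z_1=y+t(\bar k-\alpha/y)/N$ and $z_2=y+t\bar k/N$. These numbers are bounded, because $|y|\ge c\alpha/N$. By \eqref{ds}, $z_1z_2=\zeta/N$, and so $\re(z_1z_2)\le-c$. Hence $z_2^{-1}$ and the matrices
\[
\begin{pmatrix}-z_1&\sigma_i\\ \sigma_i&-z_2\end{pmatrix}^{-1}
\]
are bounded, uniformly in $\sigma_i$.

Group the coordinates into the cells $[i]=\{i,N+i\}$ for $i\le N$, and $[i]=\{N+i\}$ for $N<i\le n$. Let $R^{(i)}$ be the resolvent with the cell $[i]$ removed. Removing a cell changes the two traces by $O(1/\eta)$. So $\|R^{(i)}\|_{\HS}^2=\eta^{-1}\im\tr R^{(i)}\le CN/\eta$. The entries of $H$ that join $[i]$ to the other cells are centered Gaussians, independent of $R^{(i)}$. By Schur's formula and the Hanson--Wright inequality, $R_{[ii]}$ is w.o.p.\ within $o(1)$ of the matrix above, or of $-z_2^{-1}$ if $i>N$. The same holds for $R^{(i)}_{[jj]}$.

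For $i\ne j$ we have $R_{[ij]}=-R_{[ii]}\sum_{l\ne i}H_{[il]}R^{(i)}_{[lj]}$. The columns of $R^{(i)}$ have squared norm $O(1/\eta)$, so $\|R_{[ij]}\|\le N^{-\delta/3}$ w.o.p. Finally, the law of $H$ is invariant under conjugation by independent signs $\varepsilon_i$ attached to the cells. Hence $R_{ff'}$ has the law of $\sum_{i,j}\varepsilon_i\varepsilon_jf_{[i]}^*R_{[ij]}f'_{[j]}$. The diagonal part is bounded, and the rest is $o(1)$ w.o.p.\ by Hanson--Wright. So $|R_{ff'}|\le C_1$ w.o.p., for some constant $C_1$.

\emph{General hybrids.} Put $\gamma'=\min(\gamma,\delta)/20$. We prove the bound $C_1+1$ for all hybrids by lowering $\eta$ by a factor of at most $N^{\gamma'}$ at a time. This takes a bounded number of steps. By monotonicity and polarization, the previous step gives $|R_{ff'}|\le\Gamma:=CN^{\gamma'}$ w.o.p., for all hybrids and all deterministic unit vectors.

Interpolate between $X^{1/2}$ and the given hybrid. Every interpolating matrix is again a hybrid. Fix an integer $J$ and put
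\[
P_j=\sup_s\PP_s\big(|R_{ff'}|\ge C_1+j/J\big),\qquad 0\le j\le J.
\]
Let $\varphi:\mathbb C\to[0,1]$ be smooth, equal to $0$ for $|z|\le C_1+(j+\frac12)/J$ and to $1$ for $|z|\ge C_1+(j+1)/J$. Give the $a$-th coefficient any value of size $O(K_0)$. By the resolvent identity, w.o.p., this changes $R_{ff'}$ by $O(N^{-\gamma}\Gamma^2)=o(1)$. It also keeps all entries between $f,f',u_a,v_a$ below $2\Gamma$, and it at most doubles $|R_{fu_a}|+|R_{fv_a}|$. So for all such values
\[
|\partial_a^4\varphi(R_{ff'})|\le CN^{-2}w_a^4\,\Gamma^7\big(|R_{fu_a}|+|R_{fv_a}|\big)\,\mathbf 1\{|R_{ff'}|\ge C_1+j/J\},
\]
where the right side is evaluated at the interpolating matrix. By Cauchy--Schwarz, \eqref{bessel} and $\|R^*f\|^2\le\Gamma/\eta$, the sum over $a$ of the factors in front of the indicator is at most $C\Gamma^{15/2}(N\eta)^{-1/2}\le CN^{-\delta/8}$.

The first three moments of the end laws agree. Taylor's formula therefore gives $P_{j+1}\le CN^{-\delta/8}P_j$, up to an error smaller than any power of $N$. Hence $P_J\le C_JN^{-J\delta/8}$. Since $J$ is arbitrary, $|R_{ff'}|\le C_1+1$ w.o.p.\qed

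\end{document}
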